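\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\no}{\mathcal{N}}
\newcommand{\one}{\mathds{1}}
\allowdisplaybreaks
\title{\bf On the exact rate of convergence for the normality measure of random binary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Aistleitner showed that the normalized normality measure $\no(E_N)/\sqrt N$ of a random binary sequence has a continuous limit distribution. We prove that the rate of convergence is of exact order $N^{-1/2}$, with an error bound that decays in both tails. We identify the limit as the law of an explicit Gaussian supremum, show that its distribution function is infinitely differentiable, and estimate its tails. We also observe that a construction of Levin determines the order of the smallest value of $\no(E_N)$, which is $\log N$.
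\end{abstract}

\section{Introduction and statement of results}

Mauduit and S\'ark\"ozy~\cite{ms} proposed several measures of pseudorandomness for a sequence $E_N=(e_1,\dots,e_N)\in\{-1,1\}^N$. The one which tests the frequencies of patterns is the \emph{normality measure}. For a pattern $X\in\{-1,1\}^k$ of length $|X|=k\ge1$, let $T(E_N,M,X)$ be the number of $n\in\{0,\dots,M-1\}$ with $(e_{n+1},\dots,e_{n+k})=X$. Then
$$
\no(E_N)=\max_{k\le\log_2N}\ \max_{|X|=k}\ \max_{1\le M\le N+1-k}\left|T(E_N,M,X)-\frac M{2^k}\right|.
$$
Alon, Kohayakawa, Mauduit, Moreira and R\"odl~\cite{typ} proved that $\no(E_N)$ is typically of order $\sqrt N$ when $E_N$ is uniformly distributed, and conjectured that $\no(E_N)/\sqrt N$ converges in distribution. Aistleitner~\cite{ai} proved this, and showed that the limit distribution function is continuous. He obtains the limit from a Cauchy criterion, without a formula for it or a rate of convergence. In this paper we identify the limit and find the optimal rate.

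For a two-sided sequence of independent random signs, let $I_i(X)$ be the indicator of the event that an occurrence of $X$ ends at position $i$, and put
$$
\Sigma(X,Y)=\sum_{i\in\Z}\operatorname{Cov}\big(I_0(X),I_i(Y)\big).
$$
Only finitely many terms are nonzero. Let $(W_X)$, indexed by all patterns, be jointly Gaussian centered Wiener processes with $\E W_X(s)W_Y(s')=\min(s,s')\Sigma(X,Y)$, and set
$$
F(t)=\p\Big(\sup_X\ \max_{0\le s\le1}|W_X(s)|\le t\Big).
$$

\begin{theorem}\label{th1}
$F$ is an infinitely differentiable probability distribution function on $\R$. There are absolute constants $c,C>0$ such that for all $N\ge2$ and $t>0$, with $E_N$ uniformly distributed,
\begin{equation}\label{main}
\left|\p\left(\frac{\no(E_N)}{\sqrt N}\le t\right)-F(t)\right|\le\frac C{\sqrt N}\,e^{-c(t^2+t^{-2})}.
\end{equation}
The order $N^{-1/2}$ is optimal: for every $N\ge2$ and every continuous function $G$,
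\begin{equation}\label{opt}
\sup_t\left|\p\left(\frac{\no(E_N)}{\sqrt N}\le t\right)-G(t)\right|\ge\frac c{\sqrt N}.
\end{equation}
\end{theorem}

Integrating \eqref{main} gives $\E\,\no(E_N)^p=\mu_pN^{p/2}+O_p(N^{(p-1)/2})$ for every $p>0$, where $\mu_p=\int t^p\,dF(t)$. In particular, $\E\,\no(E_N)=\mu_1\sqrt N+O(1)$. The formula for $F$ also gives its tails.

\begin{theorem}\label{th2}
We have
$$
1-F(t)\sim\sqrt{\frac{10}\pi}\ \frac{e^{-8t^2/5}}t\quad(t\to\infty),\qquad\quad
-\log F(t)\asymp\frac{\log(1/t)}{t^2}\quad(t\downarrow0).
$$
\end{theorem}

Our last result concerns the left endpoint of the distribution of $\no(E_N)$. Alon \emph{et al.}~\cite{min} proved that it is at least $(\frac12-o(1))\log_2N$, and Aistleitner~\cite{ai2} proved that it is $O((\log N)^2)$. It turns out that the lower bound has the correct order.

\begin{theorem}\label{th3}
For every $N\ge2$ there is a sequence $E_N\in\{-1,1\}^N$ with $\no(E_N)<2\log_2N$.
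\end{theorem}

\section{Comparison with related results}

The idea of treating the normality measure as an exit problem for a polytope is taken from~\cite{ai}. For one-dimensional exit problems with independent increments, the rate $N^{-1/2}$ is due to Nagaev~\cite{nag}; see also Sakhanenko~\cite{sak}. Gobet~\cite{gob} obtained the same rate for discretely killed diffusions in smooth domains. In a fixed dimension, strong approximation~\cite{zai} applies to polytopes too, but it loses a factor $\log N$. In our problem the increments are dependent, the domain has edges, and the dimension grows with $N$.

We use three known devices: approximation by a martingale, as in Gordin~\cite{gor}; evaluation of a solution of the heat equation along the walk, as for example in~\cite{gob}; and splitting a path and reversing its last part, as in Denisov and Wachtel~\cite{dw}.

The bound $O((\log N)^2)$ in~\cite{ai2} is deduced from the discrepancy estimate for Levin's normal number~\cite{lev}. Hofer and Larcher~\cite{hl} showed that this estimate is sharp. For Theorem~\ref{th3} we use one block of Levin's construction and count patterns directly. The equidistribution property behind the count is essentially \cite[Lemma~5]{lev}; Becher and Carton~\cite{bc} express it in terms of nested perfect necklaces. We claim only the application to $\no$.

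\section{Auxiliary results}

The letters $c,C$ denote positive absolute constants which may change from line to line. Let $\zeta$ be a standard Wiener process, or a martingale starting at $0$ with increments bounded by $1$. The maximal Azuma inequality and its Gaussian analogue state that
\begin{equation}\label{azuma}
\p\Big(\max_{i\le n}|\zeta_i|\ge x\Big)\le2e^{-x^2/(2n)},\qquad x>0.
\end{equation}
For a standard Wiener process or a simple random walk we also have the classical bound
\begin{equation}\label{strip}
\p\Big(\max_{i\le n}|\zeta_i|\le x\Big)\le Ce^{-cn/x^2},\qquad x>0.
\end{equation}

\begin{lemma}[{Esseen's inequality; see \cite[Lemma 7.17]{tv}}]\label{esseen}
If $V$ is a random vector in $\R^q$, $q\in\{1,2\}$, and $R>0$, then
$$
\sup_z\p(|V-z|\le R)\le CR^q\int_{|\theta|\le1/R}\big|\E e^{i\langle\theta,V\rangle}\big|\,d\theta.
$$
\end{lemma}

A smooth function $w(s,y)$, $y\in\R^d$, is \emph{caloric} if $\partial_sw=\frac12\Delta w$. We write $B(y,R)$ for an open Euclidean ball and $Z_R(s,y)=(s-R^2,s]\times B(y,R)$. We need the usual interior estimate with polynomial dependence on $d$.

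\begin{lemma}\label{deriv}
If $w$ is caloric and $|w|\le\eta$ on $Z_R(s,y)$, then for unit vectors $v_1,\dots,v_b$
$$
|\partial_s^a\partial_{v_1}\cdots\partial_{v_b}w|\le C_{a,b}\,d^{3a+b}\,\eta R^{-2a-b}\qquad\text{on }Z_{R/2}(s,y).
$$
\end{lemma}

\begin{proof}
We may assume that $(s,y)=(0,0)$, that $\eta=1$, and (shrinking $R$ slightly) that $w$ is continuous on the closed cylinder. The function $R^{-2}(|y|^2-s+(d+1)y_1(R-y_1))$ is caloric. On the parabolic boundary of the half-cylinder $y_1>0$ it dominates $\frac12|w(s,y_1,y')-w(s,-y_1,y')|$. The maximum principle gives $|\partial_{y_1}w(0,0)|\le(d+1)/R$, and the same holds in every direction. Now iterate on nested cylinders and use $\partial_sw=\frac12\Delta w$.
\end{proof}

\section{Idea of the proof and preliminaries}

We replace the pattern counts by a martingale, and evaluate along it the probability $u$ that a Wiener process survives in a polyhedron for the remaining time. The error in one step is governed by the third derivatives of $u$. Near a single face we control these by reflection. They can be large near two faces at once, or near one face shortly before time $N$, but the martingale is rarely in such a position.

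All estimates lose a power of the dimension. We therefore add the pattern lengths one at a time. The \emph{change} in the error caused by length $k$ carries a factor $\exp(-c2^{k/4})$, which absorbs these losses.

\medskip
\emph{The martingale.} Let $e_1,e_2,\dots$ be independent random signs and $\F_n=\sigma(e_1,\dots,e_n)$. Put $e_0=1$ and $e_n=-1$ for $n<0$, and let $I_i(X)$ now refer to this sequence. For $X=(x_1,\dots,x_l)$ set $D_n(X)=\sum_{i=l}^n(I_i(X)-2^{-l})$. Then
$$
\no(E_N)=\max_{|X|\le\log_2N}\ \max_{n\le N}|D_n(X)|.
$$
For a sequence of signs $\omega=(\omega_1,\omega_2,\dots)$ define
$$
h_X(\omega)=\sum_{j=1}^l2^{j-l-1}x_j\,\one\{(\omega_{j-1},\dots,\omega_1)=(x_1,\dots,x_{j-1})\},
$$
where the indicator is $1$ for $j=1$, and consider the martingale
$$
S_n(X)=\sum_{m=1}^ne_m\,h_X(e_{m-1},e_{m-2},\dots).
$$
The $j$-th term of its $m$-th increment is $\E(I_i|\F_m)-\E(I_i|\F_{m-1})$ with $i=m+l-j$. For all other $i$ this difference vanishes. Summing, we get
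$$
S_n(X)-D_n(X)=g_n-g_0+\sum_{i=1}^{\min(n,l-1)}(I_i-2^{-l}),\qquad g_n=\sum_{i=n+1}^{n+l-1}\E(I_i|\F_n)\in[0,1].
$$
At most one of $I_1,\dots,I_{l-1}$ is nonzero, because in such an occurrence the first digit $1$ of $X$ must be at position $0$. Hence
\begin{equation}\label{close}
|S_n(X)-D_n(X)|\le2.
\end{equation}

Let $\langle\cdot,\cdot\rangle$ be the $L^2$ scalar product for uniformly distributed $\omega$. Computing the limit of $n^{-1}\E D_n(X)D_n(Y)$ directly and by \eqref{close}, we find $\Sigma(X,Y)=\langle h_X,h_Y\rangle$. In particular, the processes $W_X$ exist. Two occurrences of $X$ at distance $|i|<l$ have joint probability at most $2^{-l-|i|}$, so
\begin{equation}\label{var}
\Sigma(X,X)\le3\cdot2^{-l}-(2l+3)4^{-l}.
\end{equation}
Since $2^lh_X$ is an odd integer, we have
\begin{equation}\label{size}
2^{-l}\le|h_X(\omega)|\le1\qquad\text{for all }\omega.
\end{equation}
For $l=1$ we have $h_X=\pm\frac12$. For $l\ge2$ the last variable on which $h_X$ depends is $\omega_{l-1}$, and flipping it changes $h_X$ by $0$ or $\pm\frac12$. Consequently
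\begin{equation}\label{prop}
h_X\text{ and }h_Y\text{ are linearly dependent only if }h_X=\pm h_Y.
\end{equation}

\medskip
\emph{The polyhedra.} Fix $t>0$ and $k\ge1$, and put $L=t\sqrt N$. We write
$$
Q=2^k(t+1/t),\qquad\text{and}\qquad a\lesssim b\quad\text{if}\quad a\le Q^Cb.
$$
Thus $\lesssim$ absorbs absolute constants and fixed powers of $2^k$, $t$ and $1/t$.

Let $H$ be the Euclidean space of functions of $\omega_1,\dots,\omega_{k-1}$, which has dimension $d=2^{k-1}$. Define $\xi_m\in H$ by $\langle\xi_m,f\rangle=e_mf(e_{m-1},\dots,e_{m-k+1})$ for $f\in H$, and let $S_n=\xi_1+\dots+\xi_n$. Then $S_n(X)=\langle S_n,h_X\rangle$ for $|X|\le k$, each $\xi_m$ has norm $\sqrt d$, and
\begin{equation}\label{cov}
\E(\xi_{n+k}\otimes\xi_{n+k}\,|\,\F_n)=\mathrm{Id}\qquad(n\ge0).
\end{equation}
We may likewise take $W_X=\langle W,h_X\rangle$, where $W$ is a standard Wiener process in $H$. For $0\le j\le k$ set
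\begin{align*}
P_j&=\{y\in H:\ |\langle y,h_X\rangle|<L\text{ whenever }|X|\le j\},\\
\tau_j&=\inf\{n:\ S_n\notin P_j\},\\
u_j(s,y)&=\p\big(y+W(s')\in P_j\text{ for all }s'\le s\big),\\
F_j(t)&=u_j(N,0),\qquad\mathcal E_j=\p(\tau_j>N)-F_j(t).
\end{align*}
Here $P_0=H$, $u_0=1$ and $\mathcal E_0=0$. The quantities $\tau_j$, $F_j$ and $\mathcal E_j$ do not depend on $k\ge j$. By scaling, $F_j$ does not depend on $N$ either. Since each $\max_{s\le1}|W_X(s)|$ has a continuous law, $F_j(t)\downarrow F(t)$.

For $y\in P_j$, let $r_1(y)\le r_2(y)$ be the two smallest distances from $y$ to the \emph{distinct} hyperplanes $\{\langle\cdot,h\rangle=L\}$ with $h\in\{\pm h_X:|X|\le j\}$. For $j=0$ both are infinite. By \eqref{size}, $L-\langle y,h\rangle$ is at most the distance from $y$ to the corresponding hyperplane. Put
$$
\rho_j(s,y)=\min\big\{r_2(y),\ \max(r_1(y),\sqrt s)\big\}\ \ge r_1(y).
$$
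It is classical that $u_j$ is caloric in $(0,\infty)\times P_j$, and that it attains continuously the values $1$ on $\{0\}\times P_j$ and $0$ on $(0,\infty)\times\partial P_j$. Comparison with a half-space gives
\begin{equation}\label{half}
u_j(s,y)\le r_1(y)/\sqrt s.
\end{equation}

\medskip
\emph{Local extensions.} Let $s>0$, $y\in P_j$ and $0<R\le\rho_j(s,y)/10$. We extend $u_j$ from $[0,\infty)\times P_j$ to a caloric function $\tilde u_j$ on $Z_R(s,y)$.

If $B(y,R)\subset P_j$, we put $\tilde u_j=1$ at negative times. The result is a continuous distributional solution of the heat equation, and hence caloric.

Otherwise $r_1(y)<R$. Then $\rho_j\le\sqrt s$, so the cylinder contains only positive times. The ball meets exactly one of the hyperplanes, and the mirror image of its outer part lies in the ball. We define $\tilde u_j$ on the outer part by odd reflection. It is caloric by the reflection principle.

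In both cases $\tilde u_j$ vanishes at the points of the cylinder lying over $\partial P_j$, and
\begin{equation}\label{ext}
|\tilde u_j|\le\min\big(1,\ 2\rho_j(s,y)/\sqrt s\big)\qquad\text{on }Z_R(s,y).
\end{equation}
Indeed, if $\rho_j<\sqrt s$, then \eqref{half} gives the bound $(r_1+R)/\sqrt{0.99s}$.

\medskip
\emph{The one-step errors.} Suppose that $k\le\log_2N$. Put $U_n^{(j)}=u_j(N-n,S_n)\one\{\tau_j>n\}$, and for $0\le n\le N-k$ let
$$
\Gamma_n^{(j)}=\E\big(U^{(j)}_{n+k}-U^{(j)}_{n+k-1}\,\big|\,\F_n\big),\qquad p_n^{(j)}=\p(n<\tau_j\le n+k\,|\,\F_n).
$$
Both vanish if $\tau_j\le n$. We have $\sum_n\E p_n^{(j)}\le k$ and
\begin{equation}\label{tele}
\mathcal E_j=\E\big(U^{(j)}_{k-1}-U^{(j)}_0\big)+\sum_{n=0}^{N-k}\E\,\Gamma_n^{(j)}.
\end{equation}
On $\{\tau_j>n\}$ we write $\rho_n^{(j)}=\rho_j(N-n,S_n)$. Finally, put $R_0=k2^{k+1}$. In $k$ steps the martingale moves by less than $R_0/2$.

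\section{Main lemmas}

In this section $k\le\log_2N$ and $1\le j\le k$. We drop the index $j$ when it is fixed. Lemma~\ref{tail} provides the small factor which absorbs the powers of $Q$. Lemmas~\ref{faces}--\ref{sing} control the terms of \eqref{tele}, and Lemma~\ref{level} is the resulting estimate.

\begin{lemma}\label{tail}
There is an absolute constant $c_0>0$ such that the following holds with
$$
\ve=\ve_k(t)=\exp\big(-c_0(t^2+t^{-2}+2^{k/4})\big).
$$
\begin{enumerate}
\item[(I)] If $t\le2^{-k/8}$, then $\p(\tau_j>N/2)\lesssim\ve$, and $u_j(s,y)\lesssim\ve$ for $s\ge N/4$.
\item[(II)] If $t>2^{-k/8}$, then $\p(\mathcal B_N)\lesssim\ve$, where
$$
\mathcal B_n=\Big\{\max_{|X|=k}\ \max_{i\le n}|S_i(X)|\ge L/4\Big\}.
$$
Moreover, $|u_k(s,y)-u_{k-1}(s,y)|\lesssim\ve$ if $s\le N$ and $\max_{|X|=k}|\langle y,h_X\rangle|\le L/2$.
\end{enumerate}
The statements about the functions $u_j$ do not require $k\le\log_2N$.
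\end{lemma}

\begin{lemma}\label{faces}
For $n\ge1$, $a\ge1$ and $1\le b<L$,
$$
\p\big(\tau>n,\ r_1(S_n)\le a\big)\lesssim\frac{a^2}n,\qquad
\p\big(\tau>n,\ r_1(S_n)\le a,\ r_2(S_n)\le b\big)\lesssim\frac{a^2b}{n^{3/2}}.
$$
\end{lemma}

\begin{lemma}\label{step}
Let $n\le N-k$ and $R\ge R_0$, and fix $e_1,\dots,e_n$ such that $\tau>n$. Let $w$ be caloric on $Z_R(N-n,S_n)$, with $|w|\le\eta$, and with $w(s,y)=0$ whenever $y\in\partial P$. Put $w_i=w(N-i,S_i)$. Then
$$
\big|\E\big(w_{n+k}\one\{\tau>n+k\}-w_{n+k-1}\one\{\tau>n+k-1\}\,\big|\,\F_n\big)\big|\lesssim\eta\,(R^{-3}+R^{-1}p_n).
$$
\end{lemma}

\begin{lemma}\label{sing}
If $N^{-1/2}\le\delta\le\min(t,1)/4$, then
$$
\sum_{n=0}^{N-k}\E\Big(|\Gamma_n|\,\one\{\tau>n,\ \rho_n<\delta\sqrt N\}\Big)\lesssim\delta^{1/2}N^{-1/2}.
$$
\end{lemma}

\begin{lemma}\label{level}
We have $|\mathcal E_k-\mathcal E_{k-1}|\lesssim\ve^{1/8}N^{-1/2}$.
\end{lemma}

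\begin{proof}[Proof of Lemma~\ref{tail}]
In case (I) we have $t^{-2}\ge\max(t^2,2^{k/4})$. For the pattern $X=(1)$, the process $2S_n(X)$ is a simple random walk and $2W_X$ is a standard Wiener process. Both claims follow from \eqref{strip}.

In case (II) we have $t^{-2}<2^{k/4}$. Let $|X|=k$. Split $D_n(X)$ according to the residue of $i$ modulo $k$. This gives $k$ sums, each with independent terms. For $\mu=2^{k/2}N^{-1/2}\le1$ every term satisfies $\E e^{\pm\mu(I_i-2^{-k})}\le1+\mu^22^{-k}=1+1/N$. By \eqref{close} and Doob's inequality,
$$
\p(\mathcal B_N)\lesssim e^{-\mu(L/4-2)/k}\lesssim e^{-t2^{k/2}/(4k)}\le e^{-c2^{k/4}}.
$$
Also $\p(\mathcal B_N)\lesssim e^{-t^2/32}$ by \eqref{azuma}. The geometric mean of the two bounds gives the first claim. The difference in the second claim is at most the probability that $|W_X(s)|\ge L/2$ for some $s\le N$ and $|X|=k$. By \eqref{azuma} and \eqref{var} this is $\lesssim e^{-ct^22^k}$, and $t^22^k\ge\max(t^2,2^{k/4})$.
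\end{proof}

\begin{proof}[Proof of Lemma~\ref{faces}]
Throughout the proof, $h_1,h_2\in\{\pm h_X:|X|\le j\}$.

\emph{Step 1.} We show that for $a,m\ge1$
\begin{equation}\label{stay}
\p\Big(\min_{i\le m}\langle S_i,h_1\rangle\ge-a\Big)\lesssim a/\sqrt m.
\end{equation}
Let $\nu$ be the exit time of $\langle S_i,h_1\rangle$ from $[-a,\sqrt m]$. By optional stopping and \eqref{size},
$$
4^{-k}\E\nu\le\E\langle S_\nu,h_1\rangle^2\le(a+1)(\sqrt m+1),
$$
and the exit is at the upper end with probability at most $(a+1)/\sqrt m$. Adding $\p(\nu>m)\le\E\nu/m$ gives \eqref{stay}.

\emph{Step 2.} Let $q\in\{1,2\}$, let $h_1,\dots,h_q$ be linearly independent, and put $V_m=(\langle S_m,h_i\rangle)_{i\le q}$. We show that
\begin{equation}\label{conc}
\sup_z\p(|V_m-z|\le1)\lesssim m^{-q/2}.
\end{equation}
The Gram matrix of the $h_i$ has entries in $8^{-k}\Z$ and trace at most $2$. So its smallest eigenvalue is at least $\gamma=64^{-k}/2$. Choose an integer $\ell\lesssim1$ with $\sqrt{(\ell-2k)\gamma}\ge2k+1$. Divide $\{1,\dots,m\}$ into $\lfloor m/\ell\rfloor$ intervals of length $\ell$, followed by a remainder. Condition on the last $k$ digits of each interval and on all digits of the remainder. The increments of $V$ over the intervals are then independent, and the increment over the remainder is constant.

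Let $\zeta$ be the increment over one interval, and let $\theta$ be a unit vector. The first $\ell-k$ steps of $\langle\theta,\zeta\rangle$ still form a martingale, and their sum has variance at least $(\ell-2k)\gamma$. The last $k$ steps contribute at most $2k$ in absolute value. Hence $\langle\theta,\zeta\rangle$ has conditional variance at least $1$. Also $|\zeta|\le2\ell$. If $\zeta'$ is a conditionally independent copy of $\zeta$, it follows that under the conditioning
$$
\big|\E e^{i\langle\theta,\zeta\rangle}\big|^2=\E\cos\langle\theta,\zeta-\zeta'\rangle\le1-|\theta|^2/2\qquad\text{for all }|\theta|\le1/(4\ell).
$$
Lemma~\ref{esseen} with $R=4\ell$ now gives \eqref{conc} for $m\ge\ell$. For $m<\ell$ the bound is trivial.

\emph{Step 3.} We may assume $n\ge8k$. By a union bound we may fix the nearest hyperplane, given by $h_1=\pm h_X$. For the second estimate we also fix the second nearest, given by $h_2$. Since $b<L$, we have $h_2\ne-h_1$, so $h_1,h_2$ are independent by \eqref{prop}. Put $m=\lfloor n/2\rfloor$ and $m'=n-m-k\ge n/4$. If $\tau>n$ and $\langle S_n,h_1\rangle\ge L-a$, then the event
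$$
\mathcal A=\{\langle S_n-S_{n-i},h_1\rangle\ge-a\text{ for all }i\le m\}
$$
occurs. Let $X^*$ be the reversal of $X$, and form $D^*,S^*$ from the digits $e_i^*=e_{n+1-i}$, $1\le i\le n$. The sums $D_n(X)-D_{n-i}(X)$ and $D_i^*(X^*)$ differ in at most $k$ terms. By \eqref{close}, therefore, $|S_n(X)-S_{n-i}(X)-S_i^*(X^*)|\le k+6$. Thus \eqref{stay} gives $\p(\mathcal A)\lesssim a/\sqrt n$.

Both $\mathcal A$ and $V_n-V_{n-m}$ are determined by the digits after position $m'$. Each coordinate of $V_{n-m}-V_{m'}$ has absolute value at most $k$. Given those digits, the first event of the lemma thus confines $V_{m'}$ (with $q=1$) to a fixed interval of length $a+2k$. The second confines $V_{m'}$ (with $q=2$) to a fixed rectangle with sides $a+2k$ and $b+2k$. By \eqref{conc}, the conditional probabilities are $\lesssim a/\sqrt n$ and $\lesssim ab/n$. Multiplying by $\p(\mathcal A)$ proves the lemma.
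\end{proof}

\begin{proof}[Proof of Lemma~\ref{step}]
For $0\le i\le k$ put $z_i=S_{n+i}-S_n$. The points $(N-n-i,S_{n+i})$ lie in $Z_{R/2}(N-n,S_n)$. By Lemma~\ref{deriv} and Taylor's formula at $(N-n,S_n)$,
$$
\Big|w_{n+i}-w_n+i\,\partial_sw-\langle\nabla w,z_i\rangle-\tfrac12\langle\nabla^2w\,z_i,z_i\rangle\Big|\lesssim\eta R^{-3}.
$$
Take conditional expectations for $i=k$ and $i=k-1$ and subtract. By the martingale property and \eqref{cov}, the main terms give $-\partial_sw+\frac12\Delta w=0$. So $|\E(w_{n+k}-w_{n+k-1}|\F_n)|\lesssim\eta R^{-3}$.

The indicators matter only if $\tau\le n+k$, which has conditional probability $p_n$. In that case $\partial P$ meets $B(S_n,R_0/2)$. Since $w$ vanishes on $\partial P$, Lemma~\ref{deriv} gives $|w_{n+i}|\lesssim\eta/R$ for $i\le k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sing}]
On $\{\tau>n\}$ we have
\begin{equation}\label{point}
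|\Gamma_n|\lesssim(N-n)^{-1/2}\big(\max(1,\rho_n)^{-2}+p_n\big).
\end{equation}
If $\rho_n\ge10R_0$, this follows from \eqref{ext} and Lemma~\ref{step} with $w=\tilde u$ and $R=\rho_n/10$. Otherwise $r_1(S_n)<10R_0$. Then \eqref{half} gives $U_{n+i}\le\min(1,11R_0/\sqrt{N-n-i})\lesssim(N-n)^{-1/2}$ for $i\le k$, which again implies \eqref{point}.

Put $\lambda=\delta\sqrt N$, so that $1\le\lambda\le\min(L,\sqrt N)/4$. The first term of \eqref{point} contributes
\begin{equation}\label{dyad}
\lesssim\sum_rr^{-2}\sum_n(N-n)^{-1/2}\,\p(\tau>n,\ \rho_n\le r),
\end{equation}
where $r$ runs over the powers of two in $[1,2\lambda]$. If $\rho_n\le r$, then either $r_2(S_n)\le r$, or both $r_1(S_n)\le r$ and $N-n\le r^2\le N/4$. The first alternative forces $|S_n(X)|\ge L/2$ for some $|X|\le j$, and in particular $n\ge1$. A weighted geometric mean of the bounds in Lemma~\ref{faces} and \eqref{azuma} gives
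$$
\p(\tau>n,\ r_2(S_n)\le r)\lesssim\big(r^3n^{-3/2}\big)^{5/6}e^{-L^2/(48n)}\lesssim(r/L)^{5/2}\lesssim r^{5/2}N^{-5/4}.
$$
By Lemma~\ref{faces}, the second alternative has probability $\lesssim r^2/N$. So \eqref{dyad} is
$$
\lesssim\sum_r\big(r^{1/2}N^{-3/4}+r/N\big)\lesssim\delta^{1/2}N^{-1/2}.
$$

Now consider the second term of \eqref{point}. By \eqref{azuma},
$$
\sum_{n\le\delta N}\E p_n\le k\,\p(\tau\le\delta N+k)\lesssim(\delta N+k)/L^2\lesssim\delta.
$$
So the indices $n\le\delta N$ contribute $\lesssim\delta N^{-1/2}$. For the other indices, note that $p_n\ne0$ implies $\tau>n$ and $r_1(S_n)\le R_0$, while $\rho_n<\lambda$ implies $r_2(S_n)<\lambda$ or $N-n<\lambda^2$. By Lemma~\ref{faces} with $a=R_0$, their contribution is
$$
\lesssim\sum_{\delta N<n<N}\frac{\lambda}{n^{3/2}\sqrt{N-n}}+\sum_{N-\lambda^2<n<N}\frac1{N\sqrt{N-n}}\lesssim\delta^{1/2}N^{-1/2}.
$$
This proves the lemma.
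\end{proof}

\begin{proof}[Proof of Lemma~\ref{level}]
Put $\delta=\frac14\min(t,1)\ve^{1/4}$, $\lambda=\delta\sqrt N$ and $R=\lambda/10$. In both cases of Lemma~\ref{tail} we have $|\mathcal E_k-\mathcal E_{k-1}|\lesssim\ve$. If $R<R_0$, then $\ve^{1/4}\lesssim N^{-1/2}$ and we are done. So assume $R\ge R_0$, and note that $R\le\min(L,\sqrt N)/40$.

For $j\in\{k-1,k\}$ set $\hat\Gamma_n^{(j)}=\Gamma_n^{(j)}\one\{\tau_j>n,\ \rho_n^{(j)}\ge\lambda\}$. By Lemma~\ref{sing}, replacing $\Gamma$ by $\hat\Gamma$ in \eqref{tele} causes an error $\lesssim\ve^{1/8}N^{-1/2}$. By Lemma~\ref{step} with $w=\tilde u_j$,
\begin{equation}\label{crude}
|\hat\Gamma_n^{(j)}|\lesssim R^{-3}+R^{-1}p_n^{(j)}.
\end{equation}
(For $j=0$ all terms in \eqref{tele} vanish.) We show that what remains of $\mathcal E_k-\mathcal E_{k-1}$ has absolute value
\begin{equation}\label{goal}
\lesssim\ve\,(NR^{-3}+R^{-1}).
\end{equation}
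This suffices, since \eqref{goal} is $\lesssim\ve\delta^{-3}N^{-1/2}\lesssim\ve^{1/4}N^{-1/2}$.

The ball $B(0,R)$ lies in $P_k$ and contains $S_0,\dots,S_{k-1}$. By Lemma~\ref{tail}, the caloric function $u_k-u_{k-1}$ differs from a constant by $\lesssim\ve$ on $Z_R(N,0)$. By Lemma~\ref{deriv}, the initial terms in \eqref{tele} therefore contribute $\lesssim\ve/R$. For the sums we distinguish the two cases of Lemma~\ref{tail}.

\emph{Case (I).} We treat each $j\ge1$ separately. If $n\le N/2$, then all times in $Z_R(N-n,S_n)$ exceed $N/4$. Hence $|\tilde u_j|\lesssim\ve$ there, and \eqref{crude} holds with an additional factor $\ve$. If $n>N/2$, then $\hat\Gamma_n^{(j)}=0$ unless $\tau_j>N/2$. This event has probability $\lesssim\ve$, and $\sum_{n>N/2}\E p_n^{(j)}\le k\,\p(\tau_j>N/2)\lesssim\ve$. Summing over $n$ gives \eqref{goal}.

\emph{Case (II).} We have $\p(\mathcal B_n)\lesssim\ve$ and
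$$
\sum_n\E\big(p_n^{(j)}\one_{\mathcal B_n}\big)=\sum_n\p(\mathcal B_n,\ n<\tau_j\le n+k)\le k\,\p(\mathcal B_N)\lesssim\ve.
$$
By \eqref{crude}, the contribution of the events $\mathcal B_n$ satisfies \eqref{goal}.

Suppose that $\mathcal B_n$ does not occur. Then $S_n$ is at distance at least $3L/4>\lambda$ from all hyperplanes belonging to patterns of length $k$. It follows that the conditions $\tau_j>n$, $\rho_n^{(j)}\ge\lambda$ hold for both $j=k-1$ and $j=k$, or for neither. Suppose that they hold. The sets $P_k$ and $P_{k-1}$ agree in $B(S_n,R)$. So for $i\le k$ we have $\tau_k>n+i$ if and only if $\tau_{k-1}>n+i$. Also, $u_k$ and $u_{k-1}$ are extended to $Z_R(N-n,S_n)$ by the same rule. Lemma~\ref{tail} thus shows that $w=\tilde u_k-\tilde u_{k-1}$ satisfies $|w|\lesssim\ve$, and Lemma~\ref{step} gives
$$
|\hat\Gamma_n^{(k)}-\hat\Gamma_n^{(k-1)}|\lesssim\ve\,(R^{-3}+R^{-1}p_n^{(k)}).
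$$
Taking expectations and summing over $n$ completes the proof of \eqref{goal}.
\end{proof}

\section{Proof of Theorem~\ref{th1}}

Write $\psi(t)=t^2+t^{-2}$. For fixed $A,\alpha>0$ we have
\begin{equation}\label{sum}
\sum_{k\ge1}\big(2^k(t+1/t)\big)^A\,\ve_k(t)^\alpha\le C_{A,\alpha}\,e^{-\alpha c_0\psi(t)/2}.
\end{equation}

\emph{Smoothness.} Put $G_k=F_k-F_{k-1}$, so that $F=1+\sum_kG_k$ on $(0,\infty)$. By Lemma~\ref{tail}, $|G_k(t)|\lesssim\ve_k(t)$ if $k\ge2$ or $t\ge1$. Hence $F(t)\to1$ as $t\to\infty$. Also $F(t)\le F_1(t)\le Ce^{-c/t^2}$ by \eqref{strip}.

Fix $t>0$, and take $N=1$ and $R=\min(t,1)/40$. By Lemma~\ref{tail}, the caloric function $u_k-u_{k-1}$ differs from a constant by $\lesssim\ve_k(t)$ on $Z_R(1,0)$. By scaling, $G_k(x)=(u_k-u_{k-1})(t^2/x^2,0)$ for $x>0$. Lemma~\ref{deriv} and the chain rule give $|G_k^{(a)}(t)|\le Q^{C_a}\ve_k(t)$ for $a\ge1$. The differentiated series thus converge locally uniformly, and by \eqref{sum}
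\begin{equation}\label{smooth}
|F^{(a)}(t)|\le C_ae^{-c\psi(t)}\qquad(a\ge1,\ t>0).
\end{equation}
Since $F=0$ on $(-\infty,0]$, it follows that $F\in C^\infty(\R)$.

\medskip
\emph{The upper bound.} Let $K=\lfloor\log_2N\rfloor$ and $\mathcal M=\max_{|X|\le K}\max_{n\le N}|S_n(X)|$. Then
$$
\p(\mathcal M<t\sqrt N)-F(t)=\sum_{k\le K}(\mathcal E_k-\mathcal E_{k-1})-\sum_{k>K}G_k(t).
$$
For $k>K$ we have $2^k>N$, so $|G_k(t)|\lesssim\ve_k(t)/N$. Lemma~\ref{level} and \eqref{sum} therefore give
\begin{equation}\label{mart}
\big|\p(\mathcal M<t\sqrt N)-F(t)\big|\le CN^{-1/2}e^{-c\psi(t)}\qquad(t>0).
\end{equation}
Put $t_\pm=t\pm3/\sqrt N$. By \eqref{close},
$$
\p(\mathcal M<t_-\sqrt N)\le\p(\no(E_N)\le t\sqrt N)\le\p(\mathcal M<t_+\sqrt N).
$$
If $t\ge6/\sqrt N$, then $\psi\ge\psi(t)/4$ on $[t_-,t_+]$, and \eqref{main} follows from \eqref{smooth} and \eqref{mart}. If $t<6/\sqrt N$, we apply \eqref{strip} to the pattern $(1)$. Both terms on the left of \eqref{main} are then at most $Ce^{-c/t^2}$. After a change of constants this is at most $Cte^{-c\psi(t)}$, and \eqref{main} follows again.

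\medskip
\emph{The lower bound.} By \eqref{main} there are $0<t_0<t_1$ such that $t_0\sqrt N<\no(E_N)\le t_1\sqrt N$ with probability at least $3/4$ for all large $N$. By Lemma~\ref{tail}(II) with $t=t_0$ and by \eqref{close}, there is a $k_0$ independent of $N$ such that, with probability at least $3/4$,
$$
|D_n(X)|\le t_0\sqrt N/4+2\qquad\text{for all }n\le N\text{ and }k_0<|X|\le K.
$$
If both events occur and $N$ is large, then $\no(E_N)$ is attained by a pattern of length at most $k_0$. It then lies in $2^{-k_0}\Z\cap(0,t_1\sqrt N]$. Hence $\no(E_N)$ has an atom of mass at least $(2^{k_0+1}t_1\sqrt N)^{-1}$. The supremum in \eqref{opt} is at least half the mass of any atom. This proves \eqref{opt} for large $N$. Since $\no(E_N)$ always has atoms, decreasing $c$ covers the remaining $N$. \qed

\section{Proofs of Theorems~\ref{th2} and~\ref{th3}}

\begin{proof}[Proof of Theorem~\ref{th2}]
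Write $W_X^*=\max_{s\le1}|W_X(s)|$.

\emph{The upper tail.} For $|X|=2$ we have $h_X=(x_1+x_2+x_1x_2\omega_1)/4$. So $Y=(1,1)$ and $Y'=(-1,-1)$ satisfy $\Sigma(Y,Y)=\Sigma(Y',Y')=5/16$ and $\Sigma(Y,Y')=-3/16$. By this formula and \eqref{var}, all other patterns satisfy $\Sigma(X,X)\le\min(1/4,3\cdot2^{-|X|})$. By \eqref{azuma}, they contribute $O(e^{-2t^2})$ to $1-F(t)$ in total.

The variables $\pm W_Y(s)\pm W_{Y'}(s')$, $s,s'\le1$, have variance at most $1$. Gaussian concentration for their supremum gives $\p(W_Y^*>t,\ W_{Y'}^*>t)\le e^{-2t^2+O(t)}$. With $\Phi$ the standard normal distribution function, the reflection principle now yields
$$
1-F(t)\sim2\,\p(W_Y^*>t)\sim8\big(1-\Phi(4t/\sqrt5)\big)\sim\sqrt{10/\pi}\;t^{-1}e^{-8t^2/5}.
$$

\emph{The lower tail.} Royen's Gaussian correlation inequality~\cite{roy} states that symmetric convex sets are nonnegatively correlated under every centered Gaussian measure on $\R^n$. Discretizing time and passing to the limit, we get $F(t)\ge\prod_X\p(W_X^*\le t)$. A standard Wiener process stays in $[-x,x]$ up to time $1$ with probability at least $\exp(-C\min(x^{-2},x^{-4}))$. So \eqref{var} gives, for $t\le1/2$,
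$$
-\log F(t)\le C\sum_{l\ge1}2^l\min\big(2^{-l}t^{-2},4^{-l}t^{-4}\big)\le Ct^{-2}\log(1/t).
$$

For the converse, let $l\ge2$ and $\{1,l\}\subset J\subset\{1,\dots,l\}$. Put $V_{l,J}=\sum_{|X|=l}(\prod_{i\in J}x_i)W_X$. Summing first over $x_l$, we see that
$$
\sum_{|X|=l}\Big(\prod_{i\in J}x_i\Big)h_X(\omega)=\prod_{i\in J\setminus\{l\}}\omega_{l-i}.
$$
These functions are orthonormal as $(l,J)$ varies. Hence the $V_{l,J}$ are independent standard Wiener processes. For fixed $l$ they form a Wiener process $V_l$ of dimension $m=2^{l-2}$.

If $W_X^*\le t$ for all $X$, then Parseval's identity gives $|V_l(s)|\le2^lt=4mt$ for $s\le1$. An increment of $V_l$ over time $\theta=128mt^2$ has norm at most $8mt$ with probability $\p(\chi_m^2\le m/2)\le e^{-cm}$. If $\theta\le1$, there are at least $1/(2\theta)$ disjoint such increments in $[0,1]$. So $V_l$ stays in the ball of radius $4mt$ with probability at most $e^{-c/t^2}$. For small $t$, at least $c\log(1/t)$ values of $l$ satisfy $\theta\le1$. By independence, $-\log F(t)\ge ct^{-2}\log(1/t)$.
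\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $K$ be the power of two with $\log_2N\le K<2\log_2N$. For an integer $x=\sum_jx_j2^j\ge0$ with binary digits $x_j$, put
$$
f_x(i)=\sum_{j<K}x_j\binom ij\bmod2\quad(i\ge0),\qquad\quad e_{xK+i+1}=(-1)^{f_x(i)}\quad(0\le i<K).
$$
Since $(1+z)^K\equiv1+z^K$ modulo $2$, each $f_x$ has period $K$.

Fix $k\le K$ and $0\le i<K$, and let $x$ run through a range $a2^k\le x<(a+1)2^k$, where $a\ge0$ is an integer. We claim that
\begin{equation}\label{word}
(f_x(i),\dots,f_x(i+k-1))
\end{equation}
takes every value exactly once. It is an affine function of $(x_0,\dots,x_{k-1})$. A sum $\sum_{j\le m}x_j\binom{\cdot}{j}$ with $x_m=1$ and $m<k$ has $m$-th difference identically $1$, so it cannot vanish modulo $2$ at $k$ consecutive points. Thus the linear part is injective, and the claim follows.

If $i+k\le K$, then \eqref{word} encodes the $k$ digits starting at position $xK+i+1$. If $m=i+k-K>0$, those digits are encoded by \eqref{word} with its last $m$ entries $(f_x(0),\dots,f_x(m-1))$ replaced by $(f_{x+1}(0),\dots,f_{x+1}(m-1))$. Each of these two vectors is a bijective function of $x\bmod2^m$. So the replacement is a permutation of $\{0,1\}^m$ which does not depend on $x$. In both cases, every pattern of length $k$ starts at exactly one of the positions $xK+i+1$ with $x$ in the given range.

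Now split $T(E_N,M,X)-M2^{-k}$ according to the residue of the starting position modulo $K$. In each residue class the complete ranges contribute $0$, and the final incomplete range contributes at most $1$ in absolute value. Hence $\no(E_N)\le K<2\log_2N$.
\end{proof}

\end{document}
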